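\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{algo}[theorem]{Algorithm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\II}{I\!I}
\newcommand{\Aut}{\operatorname{Aut}}

\title{Small Generating Systems for Automorphism Groups of Unimodular Hyperbolic Lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\centerline{\bf Abstract}

\noindent
We prove that the automorphism group of a unimodular lattice of signature $(n,1)$ is generated by $\exp(O(\sqrt n))$ explicit matrices, and we give an algorithm which writes them down in time $\exp(O(\sqrt n))$. The algorithm does not construct a fundamental polyhedron, which would have at least $n^{(1/4-o(1))n^2}$ vertices.

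\section{Introduction}

C.~L. Siegel proved in \cite{Sie} that the automorphism group of an integral lattice is finitely generated. For hyperbolic lattices of large rank it has remained difficult to find generators, even in the basic case of the odd and even unimodular lattices $I_{n,1}$ and $\II_{n,1}$. C.~T.~C. Wall \cite{Wal} treated $I_{n,1}$ for $n\leq 9$. E.~B. Vinberg and I.~M. Kaplinskaja \cite{Vin,VK} reached $n=19$, the last case in which the reflections of $I_{n,1}$ in vectors of positive norm generate a subgroup of finite index. J.~H. Conway \cite{Con} determined $\Aut(\II_{25,1})$, and R.~E. Borcherds \cite{Bor} used this to describe $\Aut(I_{n,1})$ for $20\leq n\leq 23$. The last two results depend on the Leech lattice. For recent structural results in large rank see \cite{GMM}.

An algorithm which applies to every hyperbolic lattice was given by M.~H. Mertens \cite{Mer}. It builds on J. Opgenorth's version \cite{Opg} of Voronoi's algorithm; related methods are developed in \cite{BCNS,DH}. For the standard form, the implementation in \cite{Mer} runs out of memory at rank $9$. There is also a theoretical limit to every method which lists polyhedra whose translates cover hyperbolic space. These polyhedra must have a vertex in each orbit of cusps, and the orbits of cusps of $I_{n,1}$ correspond to the positive definite unimodular lattices of rank $n-1$. By the mass formula there are at least $n^{(1/4-o(1))n^2}$ of those (cf. \cite[Chapter 16]{CS}).

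The general bounds in the literature do not avoid this growth. T. Gelander \cite{Gel} bounds the number of generators by a dimension-dependent multiple of the covolume, which is again $n^{(1/4+o(1))n^2}$ (cf. \cite{RT}). H. Li and G.~A. Margulis \cite{LM} bound the entries of generators, with constants depending on the rank. We know of no earlier bound of the form $\exp(o(n^2\log n))$ for the number of generators. We show that far fewer suffice. Put
\[B(n):=\exp\left(\tfrac{\pi}{2}\sqrt{3n}\right)<\exp(2.73\sqrt n).\]

\begin{theorem}\label{main}
Let $L$ be a unimodular lattice of signature $(n,1)$ with $n\geq 3$. Then $\Aut(L)$ is generated by at most $2nB(n)$ elements if $L$ is odd, and by at most $5nB(n)$ elements if $L$ is even. Given $n$ and the parity, a deterministic algorithm computes a Gram matrix of $L$ and such generators in $n^{O(1)}B(n)$ bit operations. The entries of the generators have $O(n^2)$ bits.
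\end{theorem}

For $I_{n,1}$ the generators are given in the standard basis. Apart from five of them, they are Eichler transvections, essentially indexed by pairs of partitions (Theorem \ref{gens}). We do not claim that the bound is optimal, and we do not treat other determinants.

The proof uses a graph whose vertices are vectors of norm $1$. Two of them are joined if their mirrors are orthogonal, or if the mirrors touch at a cusp which belongs to a short list. We show that this graph is connected. Any two vertices are orthogonal to a common vector whose norm is a power of $4$. After a sequence of steps to $2$-neighbours, this vector has been replaced by one of norm $1$, so the two vertices are connected in the last lattice. The main task is to carry paths back through one neighbour step. This creates new cusps, but we have enough freedom in choosing them to keep the list short.

Several of the tools are classical. Neighbours are due to M. Kneser \cite{Kne} and the transvections to M. Eichler \cite{Eic}. The correspondence between null vectors and definite lattices is used throughout \cite{Vin,Bor,CS}. Reading off generators from an action on a connected graph is also the principle of \cite{Opg,Mer}. Our replacement of unwanted vertices by paths in their orthogonal complements follows the pattern of the bad simplex arguments in homological stability (cf. \cite[Section 2]{HV}).

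Section \ref{secPrelim} collects facts about null vectors and neighbours. In Section \ref{secGraph} we define the list and the graph and prove that the graph is connected. Section \ref{secAlg} contains the generators, the running time and examples.

\paragraph*{Notation}
Lattices are integral, and $x^2:=(x,x)$ is the \emph{norm} of $x$. A lattice is \emph{hyperbolic} if it has signature $(n,1)$ with $n\geq1$. A \emph{unit vector} has norm $1$, and a \emph{null vector} is a \emph{primitive} vector of norm $0$. The lattice $I_{n,1}$ has an orthogonal basis $e_0,\dots,e_n$ with $e_0^2=-1$ and $e_i^2=1$ for $i\geq1$. By $U$ we denote a lattice spanned by two null vectors with product $-1$. The standard basis of $\Z^b$ is $f_1,\dots,f_b$, and $\one:=f_1+\dots+f_b$. For $4\mid b$ let $D_b^+$ be the lattice generated by $\one/2$ and the vectors of $\Z^b$ with even coordinate sum. The zero lattice counts as even.

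Let $M$ be unimodular. Congruences between vectors of $M$ are taken modulo $2M$. The norm of a class in $M/2M$ is well defined modulo $4$. The \emph{characteristic class} $c_M\in M/2M$ is defined by $(c_M,x)\equiv x^2 \pmod 2$ for all $x\in M$. For $z$ in $M$ or $M/2M$ we put
\[M_z:=\{x\in M\mid (x,z)\text{ is even}\}.\]
Every sublattice of index $2$ has this form, and $M_z$ is even if and only if $z\equiv0$ or $z\equiv c_M$.

\section{Preliminaries}\label{secPrelim}

An indefinite unimodular lattice is determined by its signature and parity. An even one of signature $(n,1)$ exists if and only if $n\equiv1\pmod 8$, and it is then isometric to $U\oplus D_{n-1}^+$. A positive definite unimodular lattice of rank $m\leq7$ is isometric to $\Z^m$. For these facts see \cite[Chapters 15 and 16]{CS}.

Let $u$ be a null vector of a lattice and let $\lambda\in u^\perp$ have even norm. The \emph{Eichler transvection}
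\[T(u,\lambda):x\mapsto x+(x,\lambda)u-(x,u)\lambda-\tfrac12\lambda^2(x,u)u\]
is an automorphism, and $T(u,\lambda)T(u,\mu)=T(u,\lambda+\mu)$.

\begin{lemma}\label{null}
Let $E$ be a unimodular hyperbolic lattice.
\begin{enumerate}[(i)]
\item For a null vector $u$, the lattice $Y=u^\perp/\Z u$ is positive definite and unimodular. We have $E\cong H\oplus Y$ with $u\in H$, where $H=I_{1,1}$ if $E$ is odd and $Y$ is even, and $H=U$ otherwise. In particular, $Y$ determines the $\Aut(E)$-orbit of $u$.
\item If $\xi\in E/2E$ is different from $0$ and $c_E$, then some null vector has odd product with $\xi$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), choose $x$ with $(u,x)=-1$ and put $H=\langle u,x\rangle$. This is $U$ or $I_{1,1}$ according as $x^2$ is even or odd. If $Y$ is odd, we can make $x^2$ even by adding a vector of $u^\perp$ to $x$.

For (ii) it suffices to see that the null vectors generate the sublattice of vectors of even norm. In $I_{n,1}$ take the vectors $e_0\pm e_i$. In an even lattice $\langle u,v\rangle\oplus Y$ with $\langle u,v\rangle=U$, take $u$ and the vectors $T(u,\lambda)v$ for $\lambda\in Y$.
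\end{proof}

Call two null vectors of $E$ \emph{linked} if they are the ends of a finite sequence of null vectors in which consecutive terms have product $-1$. Linked vectors have isometric quotients $u^\perp/\Z u$.

\begin{lemma}\label{move}
Let $E=U\oplus Y$ be unimodular and hyperbolic, let $u\in U$ be a null vector, and let $\xi\in E/2E$ be different from $0$ and $c_E$.
\begin{enumerate}[(i)]
\item There is a null vector $u'$ linked to $u$ with $(u',\xi)$ odd.
\item Let $w\in Y/2Y$ with $w^2\equiv\xi^2\pmod4$. There is a null vector $u'$ linked to $u$ with $(u',\xi)$ even, and an isometry $u'^\perp/\Z u'\to Y$ which carries the image of $\xi$ to $w$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $v\in U$ be the null vector with $(u,v)=-1$. For $\lambda\in Y$ of even norm put
\[v_\lambda:=T(u,\lambda)v=v+\lambda+\tfrac12\lambda^2u.\]
Then $(u,v_\lambda)=-1$, and $u$ and the $v_\lambda$ generate the sublattice of vectors of even norm. This proves (i).

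For (ii) we may now assume that $(u,\xi)$ is odd, so $\xi\equiv au+v+\xi_0$ with $\xi_0\in Y$. The norms of $\xi_0$ and $w$ have the same parity, hence we can choose $\lambda\equiv\xi_0+w$. Then $T(u,-\lambda)\xi\equiv a'u+v+w$ for some $a'$. Comparing norms modulo $4$ shows that $a'$ is even. Thus $u'=v_\lambda$ has the required properties.
\end{proof}

Let $Y$ be positive definite and unimodular, possibly zero, and let $w\in Y$ and $b\geq1$. We put
\[P(Y,w,b):=(Y\oplus\Z^b)_{w+\one}.\]
If $w^2+b\equiv0\pmod4$, we also have the unimodular lattice
\[N(Y,w,b):=P(Y,w,b)+\Z\,\frac{w+\one}{2}.\]

\begin{lemma}\label{over}\mbox{}
\begin{enumerate}[(i)]
\item A unimodular overlattice of $P(Y,w,b)$ is either $Y\oplus\Z^b$, or $w^2+b\equiv0\pmod4$ and it is isometric to $N(Y,w,b)$.
\item The lattice $N=N(Y,w,b)$ satisfies $N\cap\Q Y=Y_w$, $f_i\notin N$ and $f_i+f_j\in N$ for all $i,j$.
\item If $w\not\equiv c_Y$, then $P(Y,w,b)$ is odd. Moreover $N(Y,0,b)=Y\oplus D_b^+$.
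\end{enumerate}
\end{lemma}
\begin{proof}
The lattice $P=P(Y,w,b)$ has index $4$ in its dual. The two cosets outside $Y\oplus\Z^b$ are represented by $(w+\one)/2$ and $(w+\one)/2-f_1$. They are interchanged by the sign change of $f_1$, which preserves $P$. This proves (i). The other assertions follow from the definitions, since $c_{Y\oplus\Z^b}=c_Y+\one$.
\end{proof}

Finally we need two classical theorems.

\begin{theorem}[\cite{Wal,Vin}]\label{wall}
For $3\leq n\leq9$, the group $\Aut(I_{n,1})$ is generated by $-1$, the signed permutations of $e_1,\dots,e_n$, and the reflection $\sigma$ in $e_0+e_1+e_2+e_3$.
\end{theorem}

\begin{theorem}[Tartakowsky, see \cite{HKK}]\label{tart}
A positive definite lattice $K$ of rank at least $5$ represents every sufficiently large integer which is represented by $K\otimes\Z_p$ for all primes $p$.
\end{theorem}

\section{Unit Vectors in Hyperbolic Lattices}\label{secGraph}

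\subsection{A List of Definite Lattices}

We define lists $\F_m$ of positive definite unimodular lattices of rank $m$, whose entries we call \emph{members}. Each member $Y$ comes with its construction and with a set $W(Y)\subset Y$. Different members may be isometric.

\begin{definition}\label{list}
The list $\F_0$ consists of the zero lattice, with $W(0)=\{0\}$. An \emph{extension} of rank $m$ and \emph{length} $b\geq1$ is a lattice
\[N(Y,w,b)\quad\text{with}\quad Y\in\F_{m-b},\quad w\in W(Y),\quad w^2+b\equiv0\pmod4.\]
For $m\geq1$, the list $\F_m$ consists of all extensions of rank $m$, except in the following cases:
\begin{enumerate}[(E.1)]
\item $m\leq7$;
\item the extension is even and $Y=N(Y_0,w_0,b_0)$ with $b<b_0$;
\item $Y=N(Y_0,w_0,b_0)$ with $Y_0$ odd and $b<b_0$.
\end{enumerate}
For a non-zero member $Y=N(Y_0,w_0,b_0)$, the set $W(Y)$ is chosen as follows. Here $f_1,\dots,f_{b_0}$ is the basis of $\Z^{b_0}$.
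\begin{enumerate}[(i)]
\item If $Y$ is even, then $W(Y)=\{0,\,f_1+f_2,\,2f_1\}$.
\item If $Y$ is odd, then $W(Y)$ consists of $0$ and three non-characteristic vectors, whose norms are $1$, $2$ and $3$ modulo $4$. If $Y_0$ is odd as well, we require for all $w\in W(Y)$ that
\begin{equation}\label{star}
(w,f_i+f_j)\text{ is even for all }i,j,\qquad w\not\equiv c_Y+2f_1.
\end{equation}
\end{enumerate}
\end{definition}

A vector $w\in W(Y)$ is characteristic only if $Y$ is even and $w=0$. By Lemma \ref{over}(iii), all extensions of an odd member are therefore odd, and the even members are the lattices $D_{a_1}^+\oplus\dots\oplus D_{a_k}^+$, where $a_1\leq\dots\leq a_k$ are multiples of $8$. Every even extension is isometric to one of these.

\begin{lemma}\label{exist}
The sets $W(Y)$ required in Definition \ref{list}(ii) exist.
\end{lemma}
\begin{proof}
Put $R=(Y_0)_{w_0}$ if $Y_0$ is odd, and $R=Y$ otherwise. Then $R$ is an odd primitive sublattice of $Y$, of rank at least $8$ and determinant $1$ or $4$. The form on $R/2R$ is not alternating and its radical has dimension at most $2$. It can be diagonalized, so $R/2R$ contains six pairwise orthogonal classes of odd norm. Three of them have the same norm modulo $4$. Hence each residue modulo $4$ is the norm of at least eight classes in the span of the six. These classes remain distinct in $Y/2Y$, and we have to avoid at most two.

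If $Y_0$ is odd, then $R$ is orthogonal to all $f_i$. This gives the first condition in \eqref{star}. Since $R$ is odd, it also shows that $2f_1\not\equiv c_Y$, so that $w=0$ satisfies \eqref{star}.
\end{proof}

The purpose of \eqref{star} is that the vectors $f_i$ survive the next extension.

\begin{lemma}\label{block}
Let $Y'=N(Y,w,b)$ be an extension, where $Y=N(Y_0,w_0,b_0)$ with $Y_0$ odd. Then $\Q Y'$ contains orthonormal vectors $t_1,\dots,t_{b_0}$ such that $t_i\notin Y'$ and $t_i+t_j\in Y'$ for all $i,j$, and such that $Y'_{2t_1}$ is odd.
\end{lemma}
\begin{proof}
Let $t_1,\dots,t_{b_0}$ be the standard basis of $\Z^{b_0}\subset\Q Y$. The first two properties follow from Lemma \ref{over}(ii) and \eqref{star}. Suppose that $Y'_{2t_1}$ is even. As $Y'$ is odd, $2t_1$ is then characteristic in $Y'$. So the linear form $x\mapsto x^2+(x,2t_1)\bmod2$ on $Y\oplus\Z^b$ vanishes on $P(Y,w,b)$. This form is given by the non-zero class $c_Y+2t_1+\one$, which must therefore equal $w+\one$. This contradicts \eqref{star}.
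\end{proof}

\begin{lemma}\label{count}
For $n\geq3$ there are at most $(2n-3)B(n)$ members of rank at most $n-2$.
\end{lemma}
\begin{proof}
An even member is determined by the partition $\kappa=(a_i/8)_i$. An odd member arises from an even one by a first odd extension, followed by further extensions. For the first odd extension there are at most $n-2$ lengths, and at most two vectors $w$ for each length. By (E.3), the lengths of the further extensions are non-decreasing, so they form a partition $\mu$. Each of these lengths determines its vector $w$.

The number in question is thus at most $(2n-3)q(n)$, where $q(n)$ counts the pairs of partitions with $8|\kappa|+|\mu|\leq n$. For $\tau>0$ we have
\[\log\prod_{k\geq1}\frac1{1-\exp(-k\tau)}=\sum_{j\geq1}\frac1{j(\exp(j\tau)-1)}\leq\frac{\pi^2}{6\tau}.\]
Consequently $\log q(n)\leq n\tau+\pi^2/(6\tau)+\pi^2/(48\tau)$. The minimum of the right hand side is $\frac\pi2\sqrt{3n}$.
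\end{proof}

\subsection{The Graph of Unit Vectors}

For the induction we have to impose a parity condition on the vertices.

\begin{definition}
A \emph{marked lattice} is a pair $(M,z)$, where $M\cong I_{n,1}$ with $n\geq2$ and $z\in M/2M$ is different from $c_M$. A unit vector $r\in M$ is called
\begin{enumerate}[(i)]
\item \emph{bad} if $(r,z)$ is odd,
\item \emph{special} if $r\equiv c_M+z$,
\item \emph{regular} if it is neither bad nor special.
\end{enumerate}
Independently of $z$, we call $r$ \emph{ordinary} if $r\not\equiv c_M$.
\end{definition}

A special vector is not bad. A unit vector is ordinary if and only if $r^\perp$ is odd. In particular, two orthogonal unit vectors are both ordinary. For $z=0$ the regular vectors are exactly the ordinary ones.

Every marked lattice has regular vectors. Indeed, put $\zeta=c_M+z\neq0$. Then $r$ is regular if and only if $(r,\zeta)$ is odd and $r\not\equiv\zeta$. If none of $e_1,\dots,e_n$ is regular, then $\zeta\equiv e_i$ for some $i\geq0$, and a suitable $e_0+e_j+e_k$ is regular.

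If $n\geq3$ and $t$ is bad and ordinary, then $(t^\perp,z+t)$ is a marked lattice. Its regular vectors are the regular vectors of $(M,z)$ which are orthogonal to $t$.

A \emph{pencil} is a set $r+\Z u$, where $r$ is a unit vector and $u\in r^\perp$ is a null vector. It consists of unit vectors. Its \emph{type} is the lattice $Y$ of rank $n-2$ defined by $u^\perp/\Z u=\Z r\oplus Y$. By Lemma \ref{null} we can write $M=\Z r_0\oplus U\oplus Y$ with $u\in U$ and $r_0$ in the pencil. So all vectors of the pencil are ordinary if $Y$ is odd, and they are alternately characteristic and ordinary if $Y$ is even.

We call the pencil \emph{transverse} if $(u,z)$ is odd. If $(u,z)$ and $(r,z)$ are both even, then $z$ has an image $w\in Y/2Y$, and the isometry class of $(Y,w)$ is the \emph{marked type} of the pencil.

\begin{definition}
The vertices of the graph $X(M,z)$ are the regular vectors of $(M,z)$. Two vertices are adjacent if they are opposite, or orthogonal, or lie in a common pencil which is transverse or has marked type
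\[(Y\oplus\Z^b,\,w+\one)\quad\text{with}\quad b\geq0,\quad Y\in\F_{n-2-b},\quad w\in W(Y).\]
We write $X(M):=X(M,0)$.
\end{definition}

Thus the vertices of $X(M)$ are the ordinary unit vectors, and the pencils used for its edges are exactly those whose type is isometric to a member of $\F_{n-2}$. The rest of this section is devoted to the following theorem.

\begin{theorem}\label{conn}
The graph $X(M,z)$ is connected for every marked lattice $(M,z)$.
\end{theorem}

The proof is by induction on $n$.

\begin{lemma}\label{base}
Theorem \ref{conn} holds for $n=2$.
\end{lemma}
\begin{proof}
Every pencil has type $0$, so any two regular vectors in a common pencil are adjacent. Modulo $2$, a unit vector is congruent to $e_1$, $e_2$ or $d=e_0+e_1+e_2$. Whether it is regular depends only on this class.

Let $r$ be regular with $e_0$-coordinate $a\geq2$. The plane $r^\perp$ is $U$ or $I_{1,1}$. It contains two null vectors $u_1,u_2$ with positive $e_0$-coordinates $h_1\leq h_2$, and $(u_1,u_2)\in\{-1,-2\}$. The projection of $e_0$ to this plane has norm
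\[-1-a^2=\frac{2h_1h_2}{(u_1,u_2)}.\]
Hence $h_1h_2$ divides $1+a^2$, which forces $h_1<a$. The vertex $r-2u_1$ is adjacent to $r$, and its $e_0$-coordinate has smaller absolute value.

So every vertex is connected to one of $e_1$, $e_2$ and $e_0\pm e_1\pm e_2$. The vectors $d$ and $e_0+e_1-e_2=-(d-2(e_0+e_1))$ lie in a common pencil up to sign. By symmetry, the four vectors $e_0\pm e_1\pm e_2$ are connected to each other if they are regular. Finally $e_1\perp e_2$, and $d$ lies in both pencils $e_1+\Z(e_0+e_2)$ and $e_2+\Z(e_0+e_1)$. Thus any two regular vectors among $e_1,e_2,d$ are adjacent.
\end{proof}

\emph{From now on let $n\geq3$, and assume that Theorem \ref{conn} holds in all smaller ranks.}

\subsection{Removing Bad Vectors}

The next proposition turns paths in $X(M)$ into statements about regular vectors. The essential point is that condition (c) is needed for only \emph{one} class $w$ for each $Y$, and that we may choose this class.

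\begin{proposition}\label{transfer}
Let $(M,z)$ be a marked lattice with $M\cong I_{n,1}$ and $z\neq0$. Let $\ell$ be a function on the set of regular ordinary vectors with the following properties.
\begin{enumerate}[(a)]
\item If $r$ and $s$ are opposite or orthogonal, then $\ell(r)=\ell(s)$.
\item For each bad ordinary vector $t$, the function $\ell$ is constant on the regular vectors in $t^\perp$.
\item Let $Y\in\F_{n-2}$, and suppose that $Y$ is odd or $z^2$ is even. Then there is a class $w\neq c_Y$ with $w^2\equiv z^2\pmod4$ such that $\ell$ is constant on the regular ordinary vectors of each pencil of marked type $(Y,w)$.
\item If $z^2$ is odd, then $\ell$ is constant on the regular ordinary vectors of each transverse pencil.
\end{enumerate}
Then $\ell$ extends to a function on the vertices of $X(M)$ which is constant on connected components.
\end{proposition}
\begin{proof}
\emph{Step 1: bad vectors.} For a bad ordinary vector $t$ let $\ell(t)$ be the value given by (b). We claim that $\ell(t)=\ell(t')$ if $t$ and $t'$ are bad and orthogonal. Let $E=\langle t,t'\rangle^\perp$ and write $z=t+t'+\xi$ with $\xi\in E/2E$. Then $\xi\neq c_E$, and $c_M+z=c_E+\xi$ lies in $E/2E$.

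If $\xi\neq0$, Lemma \ref{null}(ii) gives a null vector $u\in E$ with $(u,\xi)$ odd. Then $t+u$ and $t'+u$ are regular, and consecutive terms of the sequence
\[t,\quad t'+u,\quad t+u,\quad t'\]
are orthogonal. If $\xi=0$, then $E$ is odd and contains a unit vector $s\not\equiv c_E$. This vector is regular and orthogonal to $t$ and $t'$. The claim follows in both cases.

\emph{Step 2: special vectors.} Let $r$ be special and ordinary, and put $E=r^\perp\cong I_{n-1,1}$. Then $z=c_E$, so all unit vectors of $E$ are bad, and they are ordinary in $M$. We claim that $\ell$ is constant on them. By Step 1 it agrees on orthogonal ones, and it clearly agrees on opposite ones. It is constant on each pencil $t+\Z u$ of $E$, because $r+u$ is regular and orthogonal to the whole pencil. Every unit vector of $E$ lies in a pencil which contains a vertex of $X(E)$, and $X(E)$ is connected by induction. This proves the claim. Let $\ell(r)$ be the common value.

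Now $\ell$ is defined on all vertices of $X(M)$, and it agrees on opposite and on orthogonal vertices. It remains to consider a pencil $r+\Z u$ of type $Y\in\F_{n-2}$. If $u'\in r^\perp$ is a null vector with $(u,u')=-1$, then $r+u$ and $r+u'$ are orthogonal. Hence, whenever $r+u$ is ordinary,
\begin{equation}\label{slide}
\ell(r+u)=\ell(r+u')\quad\text{for all $u'$ linked to $u$ in $r^\perp$}.
\end{equation}
The pencil $r+\Z u'$ has the same type $Y$.

\emph{Step 3: odd types.} Let $Y$ be odd. It suffices to prove $\ell(r)=\ell(r+u)$. In doing so we may interchange $r$ and $r+u$, replacing $u$ by $-u$. By \eqref{slide} we may also replace $u$ by a vector linked to it in $E=r^\perp$. By Lemma \ref{null} we have $E\cong U\oplus Y$ with $u\in U$.

We first reduce to the case where $r$ is regular. If one of $r$ and $r+u$ is special, then $(u,z)$ is even and the other one is regular. Suppose that both are bad. After interchanging them if necessary, we have $z\not\equiv r$. Then $z=r+\xi$, where $\xi\in E/2E$ is different from $0$ and $c_E$. By Lemma \ref{move}(i) we may assume that $(u,z)$ is odd. Now $r+u$ is not bad, and it is not special because $c_M+z\in E/2E$. This completes the reduction.

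If $r$ is regular, then $z$ lies in $E/2E$ and is different from $0$ and $c_E$. By Lemma \ref{move}(ii) we may assume that the pencil has the marked type $(Y,w)$ from (c). Since $w\neq c_Y$, it contains no special vector. So $r+u$ is regular, and (c) applies.

\emph{Step 4: even types.} Let $Y$ be even. It suffices to prove $\ell(r+u)=\ell(r-u)$ when $r$ is characteristic. The lattice $E=r^\perp\cong U\oplus Y$ is even. By \eqref{slide}, neither side changes if $u$ is replaced by a linked vector.

If $z^2$ is even, then so is $(r,z)$, and $z$ is a non-zero class in $E/2E$. We conclude by Lemma \ref{move}(ii) and (c) as before. If $z^2$ is odd, then $z=r+\xi$ with $\xi\in E/2E$, and $\xi\neq0$ because $z\neq c_M$. By Lemma \ref{move}(i) we may assume that the pencil is transverse. Then $r\pm u$ are not bad, and they are not special because $c_M+z=\xi$. So (d) applies.
\end{proof}

\subsection{Passing to a Neighbour}

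In this subsection we consider lattices in a common rational space such that
\begin{equation}\label{pair}
L\cong M\cong I_{n,1},\qquad L\cap M=M_z,\qquad z\in M/2M\text{ is different from }0\text{ and }c_M.
\end{equation}
The words bad, regular and marked type refer to $(M,z)$. Any $x\in L\setminus M$ lies in the dual of $M_z$, so $2x\in M$ represents $z$. Hence $z^2\equiv0\pmod4$.

A unit vector $r\in M_z$ is regular and ordinary in $M$ if and only if $M_z\cap r^\perp$ is odd. In this case it is also ordinary in $L$. We write $\ell(r)$ for its connected component in $X(L)$.

If a pencil $r+\Z u$ of $M$ has marked type $(Y,w)$, then $r,u\in L$, and $M_z\cap\langle r,u\rangle^\perp$ maps onto $Y_w$. Therefore
\begin{equation}\label{newtype}
\text{$r+\Z u$ lies in a pencil of $L$ whose type is a unimodular overlattice of $Y_w$.}
\end{equation}

Call a positive definite unimodular lattice $Y$ of rank $n-2$ \emph{harmless} if, for each pencil of type $Y$ in $I_{n,1}$, the ordinary vectors of the pencil lie in a single component of $X(I_{n,1})$. The members of $\F_{n-2}$ are harmless by definition. So is every $Y$ which contains a unit vector, because the pencil is then orthogonal to a unit vector.

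\begin{lemma}\label{tail}
In the situation \eqref{pair}, let $t_1,\dots,t_k$ be orthonormal bad vectors, where $k\geq1$. Suppose that their orthogonal complement $M'$ in $M$ is odd and has rank at least $3$. If all extensions of rank $n-2$ and length at least $k$ are harmless, then $\ell$ is constant on the regular vectors in $M'$.
\end{lemma}
\begin{proof}
These vectors are ordinary in $M$. They are the vertices of $X(M',z')$, where $z'=z+t_1+\dots+t_k$. This graph is connected by induction, so it suffices to consider its edges. Opposite and orthogonal vertices are adjacent in $X(L)$. A transverse pencil $r+\Z u$ of $M'$ is orthogonal to the unit vector $t_1+u$, which lies in $L$.

A pencil of marked type $(Y\oplus\Z^b,w+\one)$ in $M'$ has marked type $(Y\oplus\Z^{b+k},w+\one)$ in $M$. By \eqref{newtype} and Lemma \ref{over}(i), its type in $L$ either contains a unit vector or is isometric to the extension $N(Y,w,b+k)$. In both cases it is harmless.
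\end{proof}

The following lemma justifies the exception (E.3). Without that exception the list would have exponential size.

\begin{lemma}\label{sort}
All extensions of rank $n-2$ are harmless.
\end{lemma}
\begin{proof}
Suppose not, and let $Y'=N(Y,w,b)$ be a counterexample of greatest length $b$. It is not isometric to a member, and it contains no unit vector. So it was excluded by (E.3), that is, $Y=N(Y_0,w_0,b_0)$ with $Y_0$ odd and $b_0>b$. Take $t_1,\dots,t_{b_0}$ as in Lemma \ref{block} and put $y=2t_1$.

Let $r+\Z u$ be a pencil of type $Y'$ in $L\cong I_{n,1}$, where $r$ is any of its vectors. As $Y'$ is odd, we can write $L=\Z r\oplus U\oplus Y'$ with $u\in U$. The lattice $M=L_y+\Z t_1$ is unimodular, and $L\cap M=L_y$ is odd and has index $2$ in $M$. So we are in the situation \eqref{pair}.

We have $t_i+t_1\in L_y$, hence $t_i\in M$. Since $t_i\notin L$, these vectors are bad. Their orthogonal complement in $M$ contains $\Z r\oplus U$. The vectors $r$ and $r+u$ are regular, because they lie in $L\cap M$ and are orthogonal to its odd sublattice $Y'_y$. By the choice of $b$, Lemma \ref{tail} applies with $k=b_0$. It shows that $r$ and $r+u$ are connected in $X(L)$. Thus $Y'$ is harmless, a contradiction.
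\end{proof}

\begin{proposition}\label{neighbour}
In the situation \eqref{pair}, two regular ordinary vectors which are connected in $X(M)$ are also connected in $X(L)$.
\end{proposition}
\begin{proof}
We verify the hypotheses of Proposition \ref{transfer} for $\ell$. Condition (a) is clear, and (d) is vacuous. Condition (b) follows from Lemma \ref{sort} and Lemma \ref{tail} with $k=1$.

For (c) let $Y\in\F_{n-2}$. By \eqref{newtype} it suffices to find $w\not\equiv c_Y$ with $w^2\equiv0\pmod4$ such that all unimodular overlattices of $Y_w$ are harmless. If $Y$ is odd, take $w=0$. If $Y$ is even, take the vector $w=2f_1\in W(Y)$. Then $Y_w$ has index $4$ in its dual, and its unimodular overlattices are $Y$, the image of $Y$ under the reflection in $f_1$, and $Y_w+\Z f_1$. The first two are isometric to $Y$ and the third contains a unit vector.
\end{proof}

\subsection{Connectedness of the Graph}

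\begin{proof}[Proof of Theorem \ref{conn}]
We first treat the case $z=0$.

Let $n\leq9$. The group $\Aut(I_{n,1})$ is transitive on the ordinary unit vectors. Each generator in Theorem \ref{wall} preserves the component of $e_1$, since $\sigma(e_1)=-(e_0+e_2+e_3)$ is orthogonal to $e_1$. Hence $X(I_{n,1})$ is connected.

Let $n\geq10$, and let $s,s'$ be ordinary unit vectors of $I_{n,1}$. Choose vectors $x\in s^\perp$ and $x'\in s'^\perp$ of norm $-1$. The lattice $\langle s,x\rangle^\perp$ is positive definite and unimodular of rank $n-1$. It contains
\[K=\langle s,x,s',x'\rangle^\perp\]
as a primitive sublattice of corank at most $2$. So $K$ has rank at least $7$, and its discriminant group is generated by two elements. For odd $p$, the lattice $K\otimes\Z_p$ therefore has a unimodular summand of rank at least $5$, and it represents all powers of $4$. The space $K\otimes\Q_2$ represents $1$, so $K\otimes\Z_2$ represents all sufficiently large powers of $4$. By Theorem \ref{tart} there is a vector $y\in K$ with $y^2=4^j$ for some $j\geq0$.

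We prove the following by induction on $j$.
\begin{quote}
If a lattice $L\cong I_{n,1}$ contains $s,x,s',x'$ and a vector $y$ of norm $4^j$ orthogonal to all four, then $s$ and $s'$ are connected in $X(L)$.
\end{quote}
For $j=0$, both are adjacent to $y$. If $y\in2L$, we replace $y$ by $y/2$. Otherwise, for $j\geq1$, the lattice $M=L_y+\Z\,y/2$ is unimodular and contains $s,x,s',x'$ and $y/2$. By induction $s$ and $s'$ are connected in $X(M)$. The intersection $L\cap M=L_y$ contains $x$ and $x'$. Hence \eqref{pair} holds, and $s$ and $s'$ are regular and ordinary. By Proposition \ref{neighbour} they are connected in $X(L)$. This settles the case $z=0$.

Now let $z\neq0$. For a regular ordinary vector $r$ let $\ell(r)$ be its component in $X(M,z)$. Conditions (a) and (d) of Proposition \ref{transfer} hold by definition. So does (c), since $W(Y)$ contains a non-characteristic vector of each norm modulo $4$ if $Y$ is odd, and of each even norm modulo $4$ if $Y\neq0$ is even. Condition (b) holds because $X(t^\perp,z+t)$ is a subgraph of $X(M,z)$ and is connected by induction. As $X(M)$ is connected, all regular ordinary vectors lie in one component of $X(M,z)$.

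Finally let $r$ be regular and characteristic. Then $8$ divides $n-2$, and $E=r^\perp\cong U\oplus Y$ with $Y=D_{n-2}^+\in\F_{n-2}$. Moreover $z$ is a non-zero class in $E/2E$. Choose a non-zero $w\in W(Y)$ with $w^2\equiv z^2\pmod4$. By Lemma \ref{move}(ii) there is a pencil $r+\Z u$ of marked type $(Y,w)$. Then $r$ is adjacent to $r+u$, which is regular and ordinary.
\end{proof}

\section{The Algorithm and Its Performance}\label{secAlg}

\subsection{Generators}

We first realize each member by a null vector. For $Y\in\F_m$ we construct an isometry
\[\varphi_Y:I_{1,1}\oplus Y\to I_{m+1,1},\]
starting with the identity for $Y=0$.

Let $Y'=N(Y,w,b)$. The norms of the two vectors $(w+\one)/2\pm f_1$ are integers which differ by $2$. So one of these vectors, say $v$, has $k:=1-v^2\not\equiv2\pmod4$. Put
\begin{equation}\label{rho}
\rho:=v+\begin{cases}\frac{1-k}2\,e_0+\frac{1+k}2\,e_1&\text{if $k$ is odd},\\[2pt] (\frac k4-1)e_0+(\frac k4+1)e_1&\text{if }4\mid k.\end{cases}
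\end{equation}
Then $\rho^2=1$. Let $K=I_{1,1}\oplus P(Y,w,b)$. Since $2\rho\in K$ and $(\rho,K)\subseteq\Z$, the reflection $s_\rho:x\mapsto x-2(x,\rho)\rho$ preserves $K$. It maps $f_1$ into $f_1+\rho+K=(w+\one)/2+K$. Hence it interchanges $I_{1,1}\oplus Y\oplus\Z^b$ and $I_{1,1}\oplus Y'$, and we can define
\begin{equation}\label{phi}
\varphi_{Y'}:=(\varphi_Y\oplus\mathrm{id}_{\Z^b})\circ s_\rho.
\end{equation}
The null vector $u_Y:=\varphi_Y(e_0+e_1)$ of $I_{m+1,1}$ satisfies $u_Y^\perp/\Z u_Y\cong Y$. For $k\leq n$ we regard $I_{k,1}$ as the span of $e_0,\dots,e_k$ in $I_{n,1}$.

\begin{algo}\label{alg}\mbox{}\\
Input: an integer $n\geq3$.

\noindent Output: generators for $\Aut(I_{n,1})$.
\begin{enumerate}
\item Output $-1$, the reflections in $e_1$, $e_1-e_2$ and $e_0+e_1+e_2+e_3$, and the cyclic permutation of $e_1,\dots,e_n$.
\item For $m\leq n-2$ construct $\F_m$ by Definition \ref{list}, and the maps $\varphi_Y$ by \eqref{rho} and \eqref{phi}.
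\item For each $Y\in\F_m$ with $8\leq m\leq n-2$ output
\[g_Y:=\begin{cases}T(u_Y,\,2e_{m+2})&\text{if $Y$ is even},\\ T(u_Y,\,e_{m+2}+\varphi_Y(y))&\text{if $Y$ is odd},\end{cases}\]
where $y$ is a basis vector of $Y$ of odd norm.
\item For each multiple $m$ of $8$ with $8\leq m\leq n-3$ output
\[h_m:=T(u_{D_m^+},\,e_{m+2}-e_{m+3}).\]
\end{enumerate}
\end{algo}

\begin{theorem}\label{gens}
The output of Algorithm \ref{alg} generates $\Aut(I_{n,1})$ and has at most $2nB(n)$ elements.
\end{theorem}
\begin{proof}
By Lemma \ref{count} there are at most $5+n/8+(2n-3)B(n)\leq2nB(n)$ elements. Let $H$ be the group they generate. It contains all signed permutations of $e_1,\dots,e_n$. Let $G_k=\Aut(I_{k,1})$ act trivially on $e_{k+1},\dots,e_n$. We show $G_k\leq H$ by induction on $k\leq n$. For $3\leq k\leq9$ this follows from Theorem \ref{wall}.

Let $k\geq10$, and let $O$ be the orbit of $e_k$ under $H\cap G_k$. We claim that $O$ contains every vertex adjacent to $e_k$ in $X(I_{k,1})$. It contains $-e_k$. The unit vectors which are ordinary in $I_{k-1,1}$ form the $G_{k-1}$-orbit of $e_{k-1}$, so they lie in $O$.

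Characteristic unit vectors of $I_{k-1,1}$ exist only if $m=k-3$ is a multiple of $8$, and they form a single $G_{k-1}$-orbit. One of them is $h_m(e_{k-1})=e_{k-1}+u_{D_m^+}$, because it follows the ordinary vector $e_{k-1}$ in a pencil of $I_{k-1,1}$ of even type. So they lie in $O$ as well.

By Lemma \ref{null}(i), a pencil through $e_k$ of type $Y\in\F_{k-2}$ is equivalent to $e_k+\Z u_Y$ under $G_{k-1}$. The ordinary vectors of this pencil are the vectors $g_Y^j(e_k)$ with $j\in\Z$. This proves the claim.

By Theorem \ref{conn}, the orbit $O$ contains all vertices. The stabilizer of $e_k$ in $G_k$ is $G_{k-1}$, which lies in $H$. Hence $G_k\leq H$.
\end{proof}

\begin{proposition}\label{even}
For $n\equiv1\pmod8$ and $n\geq9$, the group $\Aut(\II_{n,1})$ is generated by at most $5nB(n)$ elements.
\end{proposition}
\begin{proof}
Let $Y=D_{n-1}^+$, and identify $I_{n,1}$ with $I_{1,1}\oplus Y$ by $\varphi_Y$. In $\Q I_{1,1}$ put $u=(e_0+e_1)/2$ and $v=e_0-e_1$. Then $E=\langle u,v\rangle\oplus Y\cong\II_{n,1}$, and $E_v$ is the sublattice of vectors of even norm in $I_{n,1}$. Of the three unimodular overlattices of $E_v$, one is $I_{n,1}$ and two are even. So the stabilizer $S$ of $v\bmod2E$ in $\Aut(E)$ is also the stabilizer of $E$ in $\Aut(I_{n,1})$, where it has index at most $2$. Schreier's lemma gives at most $4nB(n)$ generators for $S$.

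Add the $n-1$ transvections $T(u,\lambda)$, with $\lambda$ in a basis of $Y$, and the automorphism which interchanges $u$ and $v$ and fixes $Y$. The proof of Lemma \ref{move}, with $w=0$, shows that the group generated by these $n$ elements carries every non-zero class of norm $0$ modulo $4$ to $v$. Together with $S$ it therefore generates $\Aut(E)$.
\end{proof}

\subsection{Running time}

\begin{proof}[Proof of Theorem \ref{main}]
In view of Theorem \ref{gens} and Proposition \ref{even}, only the size of the entries and the running time remain to be estimated.

A member $Y\in\F_m$ is constructed inside $\Q^m$ with the standard form. Since $N(Y,w,b)$ contains $2(Y\oplus\Z^b)$, induction and duality give
\[2^m\Z^m\subseteq Y\subseteq2^{-m}\Z^m.\]
We store a basis of $Y$ in Hermite normal form, which has entries of $O(n)$ bits. For odd $Y$ the conditions on $W(Y)$ depend only on classes modulo $2Y$, so we can reduce its vectors modulo $2^{m+1}\Z^m$. Then each reflection $s_\rho$ is a rational matrix whose numerators and common denominator have $O(n)$ bits. Each $\varphi_Y$ is a product of at most $n$ such matrices. Hence $\varphi_Y$ and all generators have entries of $O(n^2)$ bits.

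The proof of Lemma \ref{exist} finds $W(Y)$ by linear algebra modulo $2$ and an inspection of $64$ classes. Each member has at most $2n$ extensions of rank at most $n-2$. Thus the work per member is polynomial in $n$, and Lemma \ref{count} gives the stated bound. The construction in Proposition \ref{even} also takes polynomial time per generator and changes the number of bits by at most a constant factor.
\end{proof}

\begin{remark}\label{prune}
The algorithm needs no search for short vectors and no isometry test. At the price of such computations the lists can be shortened. One may also omit from $\F_m$ every extension which contains a unit vector or is isometric to an earlier member. These extensions are harmless, so Lemma \ref{sort} and the rest of the proof remain valid.
\end{remark}

\subsection{Examples}

\begin{example}
Up to rank $13$, the only non-zero positive definite unimodular lattices without unit vectors are $E_8=N(0,0,8)$ and $D_{12}^+=N(0,0,12)$ (cf. \cite[Chapter 16]{CS}). Writing the $e_0$-coordinate first and using exponents for repeated entries, formula \eqref{rho} gives
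\begin{align*}
\rho&=\left(1;\,0,\,-\tfrac12,\,(\tfrac12)^{7}\right),& u_{E_8}&=(3;\,1,\,-1,\,1^{7}),\\
\rho&=\left(-2;\,0,\,\tfrac32,\,(\tfrac12)^{11}\right),& u_{D_{12}^+}&=(9;\,1,\,-6,\,(-2)^{11}).
\end{align*}
By Remark \ref{prune}, for $n\leq15$ we need only the five elements of Step 1, together with $g_{E_8}$ from $n=10$ on, $h_8$ from $n=11$ on, and $g_{D_{12}^+}$ from $n=14$ on. In this range, these are exactly the values $n\geq10$ at which a new simple root with non-zero $e_0$-coordinate appears in \cite{Vin}.
\end{example}

\begin{example}
Every partition $\mu$ determines a member of rank $12+|\mu|$: start with $D_{12}^+$ and extend by the parts of $\mu$ in non-decreasing order. Without the omissions of Remark \ref{prune}, the output of Algorithm \ref{alg} therefore has $\exp(\Theta(\sqrt n))$ elements. We do not know whether polynomially many generators suffice.
\end{example}

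\end{document}
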